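\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lh}{\leftharpoonup}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\id}{{\rm id}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}

\begin{document}

\sloppy

\title[Coreflexivity and finite generation]{Coreflexivity as a finiteness condition, tensor products and path coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a coalgebra of countable dimension over an infinite field
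is coreflexive if and only if every closed cofinite ideal of its dual
algebra is the sum of a finitely generated left ideal and a finitely
generated right ideal. It follows that, over any infinite field, the
question of Radford and Taft on tensor products of coreflexive
coalgebras has a positive answer whenever one factor has countable
dimension. The same holds if the dimension is less than the cardinality
of the field, or at most this cardinality in characteristic zero. We
also determine, over any field and without restrictions on size, the
quivers whose path coalgebra is coreflexive. The answer is a linear
inequality between the number of paths joining two vertices and the
number of their initial and final segments.
\end{abstract}


\maketitle

\section{Introduction and Preliminaries}

A coalgebra $C$ over a field $K$ is coreflexive if the canonical map
$C\rightarrow (C^*)^0$ into the finite dual of its dual algebra is
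bijective. Equivalently, every ideal of finite codimension in $C^*$ is
closed, so that the finite dimensional comodules of $C$ are all the
finite dimensional $C^*$-modules. The theory was developed by Taft
\cite{T1}, Radford \cite{R1}, and Heyneman and Radford \cite{HR}, and
its basic problem is to recognize the coalgebras having this property.

Coreflexivity is known to lie between two finiteness conditions. On one
side, $C$ is coreflexive if it is strongly coreflexive, i.e., if all
cofinite left ideals of $C^*$ (or all cofinite right ideals) are finitely
generated. On the other side, a coreflexive coalgebra is locally finite
\cite[3.2.4]{HR}. Neither implication can be reversed; for the second
one see \cite[Example 3.4]{R2}. Apart from a condition on the coradical,
coreflexivity amounts to the product of two closed cofinite ideals being
again closed and cofinite \cite{I1}. This criterion is hard to check,
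since it asks that certain limits of sums of products be finite sums of
products. In particular, it does not answer the question of Radford and
Taft whether the tensor product of two coreflexive coalgebras is
coreflexive. The answer is known to be positive if one factor is strongly
coreflexive (\cite{R1}; see also \cite{T2}). D\u{a}sc\u{a}lescu, Iovanov
and N\u{a}st\u{a}sescu \cite[Proposition 5.11]{DIN} proved that it is also
positive if both factors embed in path coalgebras of quivers with finitely
many paths between any two vertices. Their examples show that a path
coalgebra with infinitely many paths between two vertices may or may not
be coreflexive, and they leave the general case undecided. Coreflexivity
of path and monomial coalgebras was studied further in \cite{I2}, in
connection with extensions of rational modules.

In this paper we identify the finiteness condition behind coreflexivity.
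We call $C$ \emph{cross-finite} if every closed cofinite ideal of
$A=C^*$ has the form
$$a_1A+\dots+a_mA+Ab_1+\dots+Ab_n.$$
Our main result (Theorem \ref{t.main} and Corollary \ref{c.main}) is that
\emph{over an infinite field, a coalgebra of countable dimension is
coreflexive if and only if it is cross-finite}. As a consequence,
\emph{its tensor product with an arbitrary coreflexive coalgebra is then
coreflexive}. Countability can be replaced by $\dim C<|K|$, or by
$\dim C\leq |K|$ in characteristic zero. Thus all complex coalgebras of
dimension at most the continuum are covered. For coalgebras of any
dimension over an infinite field, we show that the tensor product of two
coreflexive coalgebras becomes coreflexive over every sufficiently large
extension of the field (Corollary \ref{c.fields}).

The difficult implication is that coreflexivity forces finite generation.
It is proved by showing that a bilinear map whose values span the target
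has a surjective differential at some point, after adding up finitely
many copies of the map. This is done in Section \ref{s.sep}. In finite
dimension and characteristic zero it is the argument behind Terracini's
lemma \cite{Te}. We show that a form of Sard's theorem holds for bilinear
maps in every characteristic, and then we pass to infinite dimension.
Section \ref{s.cross} contains the elementary properties of cross-finite
coalgebras, which extend to two sides the arguments of Radford for
one-sided finite generation. The main theorem is proved in Section
\ref{s.main}.

Section \ref{s.paths} solves the problem for path coalgebras, over any
field and for quivers of any size. We prove in Theorem \ref{t.paths} that
$K\Gamma$ is coreflexive if and only if its coradical is coreflexive,
there are finitely many arrows between any two vertices, and for any
vertices $a,c$ there is a constant $\rho$ such that
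$$|\Rr|\leq \rho\,(|H(\Rr)|+|T(\Rr)|)$$
for every finite set $\Rr$ of paths of length at least two from $a$ to
$c$. Here $H(\Rr)$ and $T(\Rr)$ are the sets of proper initial and proper
final segments, of positive length, of the paths in $\Rr$. Such a path
coalgebra is cross-finite, so the question of Radford and Taft has a
positive answer whenever one factor is a subcoalgebra of it. We do not
decide that question for arbitrary coalgebras over finite fields, or for
two arbitrary factors which both exceed our bounds on the dimension.

All coalgebras have a counit $\varepsilon$, and ``ideal'' means two-sided
ideal. The algebra $A=C^*$ carries the finite topology. Its closed
subspaces are the $X^\perp$, for $X$ a subspace of $C$, and its open
subspaces are the closed cofinite ones. A subspace containing an open
subspace is open. The open ideals are the $X^\perp$ with $X$ a finite
dimensional subcoalgebra, and $X^\perp$ is a maximal ideal exactly when
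$X$ is simple. We write $c\lh a=\sum a(c_1)c_2$ and
$b\rh c=\sum c_1b(c_2)$, so that
$$(ab)(c)=b(c\lh a)=a(b\rh c).$$
The wedge $X\wedge Y=\Delta^{-1}(X\otimes C+C\otimes Y)$ is equal to
$(X^\perp Y^\perp)^\perp$. Hence, if $X^\perp Y^\perp$ is open, then
$X\wedge Y$ is finite dimensional and
$X^\perp Y^\perp=(X\wedge Y)^\perp$. The coradical of $C$ is denoted by
$C_0$. We refer to \cite{DNR} for these facts. We shall also use the
following two results.

\begin{enumerate}
\item[(F1)] A subcoalgebra of a coreflexive coalgebra is coreflexive
\cite[3.1.4]{HR}.
\item[(F2)] A coalgebra $C$ is coreflexive if and only if $C_0$ is
coreflexive and the product of any two open ideals of $C^*$ is open
\cite[Corollary 2.2]{I1}.
\end{enumerate}

When $K$ is infinite, we say that a cardinal $\kappa$ is \emph{small} if
$\kappa\leq\aleph_0$, or $\kappa<|K|$, or $K$ has characteristic zero and
$\kappa\leq |K|$.

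\section{Separating vectors for spaces of tensors}\label{s.sep}

In this section $K$ is an infinite field, $P$ and $Q$ are vector spaces,
and $L$ is a subspace of $P\otimes Q$. For $r\geq 1$ let
$E_r=(P^*)^r\times (Q^*)^r$. To a tuple
$x=(v_1,\dots,v_r;w_1,\dots,w_r)\in E_r$ we associate the linear function
$$\mu(x)=\Big(\sum_i v_i\otimes w_i\Big)\Big|_L\in L^*$$
and the subspace
$$N(x)=\{\lambda\in L\mid (v_i\otimes\id)(\lambda)=0\mbox{ and }
(\id\otimes w_i)(\lambda)=0\mbox{ for all }i\}.$$
The latter is the annihilator of the image of the differential of $\mu$
at $x$. We say that $x$ \emph{separates} $L$ if $N(x)=0$. This is a
two-sided version of the notion of separating vector for a space of
operators, see \cite{Az}. If $L$ is replaced by a subspace $L'$, then
$\mu(x)$ is replaced by its restriction and $N(x)$ by $N(x)\cap L'$. We
may always replace $P$ and $Q$ by subspaces whose tensor product contains
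$L$, since linear functions extend. Our aim is to show that a separating
tuple exists if $\dim L$ is small and every element of $L^*$ has the form
$\mu(x)$.

We start with the familiar description of tangent vectors to a
determinantal variety. It was used in the study of bilinear maps, for a
different purpose, by Cohen and Moshkovitz \cite{CM}.

\begin{lemma}\label{l.tangent}
Assume that $K$ is algebraically closed and that $P,Q$ are finite
dimensional. Let $Z\subseteq L$ be a smooth locally closed subvariety all
of whose points have the same rank. If $\lambda\in Z\cap N(x)$, then
$\mu(x)$ vanishes at $\lambda$ and on the tangent space
$T_\lambda Z\subseteq L$.
\end{lemma}
\begin{proof}
Clearly $\mu(x)(\lambda)=0$. Choose bases $(p_i)$ of $P$ and $(q_j)$ of
$Q$ such that $\lambda=\sum_{i\leq k}p_i\otimes q_i$, and regard tensors
as matrices. For $i,j>k$, the minor with rows $1,\dots,k,i$ and columns
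$1,\dots,k,j$ vanishes on $Z$, and its differential at $\lambda$ is the
$(i,j)$ entry. So the $(i,j)$ entry of every $\tau\in T_\lambda Z$ is zero
for $i,j>k$. Since $\lambda\in N(x)$, each $v_l$ vanishes on
$p_1,\dots,p_k$ and each $w_l$ vanishes on $q_1,\dots,q_k$. Therefore
$(v_l\otimes w_l)(\tau)=0$.
\end{proof}

The next lemma is Sard's theorem for $\mu$, with no assumption on the
characteristic. The point is that the critical values lie on finitely many
dual varieties, and a dual variety never fills the ambient space. The
dimension count for this is classical, see \cite{Kl}.

\begin{lemma}\label{l.sard}
If $L$ is finite dimensional, there is a non-zero polynomial function
$F_L$ on $L^*$ such that, for all $r$ and all $x\in E_r$,
$$F_L(\mu(x))\neq 0\quad\Longrightarrow\quad N(x)=0.$$
\end{lemma}
\begin{proof}
We may assume that $P,Q$ are finite dimensional. We may also assume that
$K$ is algebraically closed: if a polynomial has the required property
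over the algebraic closure, then any of its non-zero components with
respect to a $K$-basis of the algebraic closure has the property over $K$.

Partition the projective space $\mathbb{P}(L)$ into finitely many smooth
irreducible locally closed subvarieties on each of which the rank is
constant. Let $Z\subseteq L\setminus\{0\}$ be the cone over one of them,
and let $d=\dim Z$. The subspace $T_\lambda Z$ of $L$ depends only on the
point $[\lambda]\in\mathbb{P}(L)$. Thus
$$\{([\lambda],u)\mid \lambda\in Z,\ u\in L^*,\ u(T_\lambda Z)=0\}$$
is a vector bundle of rank $\dim L-d$ over a variety of dimension $d-1$.
It has dimension $\dim L-1$, so its projection to $L^*$ is not dense. Let
$F_L$ be a non-zero polynomial vanishing on these finitely many
projections. If $N(x)$ contains a non-zero $\lambda$, then $\lambda$ lies
in one of the cones, and $F_L(\mu(x))=0$ by Lemma \ref{l.tangent}.
\end{proof}

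In characteristic zero there is also a relative version.

\begin{lemma}\label{l.relative}
Assume that $K$ has characteristic zero and that $L=L'\oplus Ke$ is finite
dimensional. Let $u'\in (L')^*$. Then all but finitely many extensions
$u\in L^*$ of $u'$ have the following property: for all $r$ and
$x\in E_r$, if $\mu(x)=u$ then $N(x)\subseteq L'$.
\end{lemma}
\begin{proof}
Again we may take $K$ algebraically closed and $P,Q$ finite dimensional.
Partition the affine space $e+L'$ into finitely many smooth irreducible
locally closed subvarieties $Z$ of constant rank. Let $u_0$ be the
extension of $u'$ with $u_0(e)=0$. By generic smoothness
\cite[Corollary III.10.7]{Ha}, the function $u_0$ has finitely many
critical values on each $Z$. Suppose that $u=\mu(x)$ extends $u'$ and
$N(x)\not\subseteq L'$. Then $N(x)$ contains a point $\lambda$ of some
$Z$. Since $T_\lambda Z\subseteq L'$, Lemma \ref{l.tangent} shows that
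$\lambda$ is a critical point of $u_0|_Z$, and also that
$0=u(\lambda)=u(e)+u_0(\lambda)$. This leaves finitely many possibilities
for $u(e)$.
\end{proof}

\begin{lemma}\label{l.avoid}
Given fewer than $|K|$ non-zero polynomials over $K$, in any set of
variables, there are values of the variables in $K$ at which none of the
polynomials vanishes.
\end{lemma}
\begin{proof}
Well-order the variables, and give them values one at a time so that every
polynomial remains a non-zero polynomial in the remaining variables. At
each step a polynomial excludes finitely many values, so fewer than $|K|$
values are excluded. There is nothing to check at limit steps, because
each polynomial involves finitely many variables.
\end{proof}

These lemmas will suffice, except when both $K$ and $\dim L$ are countable
and the characteristic is positive. In that case we cannot avoid countably
many hypersurfaces by counting, and generic smoothness is not available.
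We construct the separating tuple in several pieces instead.

\begin{proposition}\label{p.countable}
Assume that $K$ and $\dim L$ are countable, and that every element of
$L^*$ is of the form $\mu(x)$ for some $r$ and $x\in E_r$. Then some tuple
separates $L$.
\end{proposition}
\begin{proof}
We may assume that $P=\bigcup_kP_k$ and $Q=\bigcup_kQ_k$ are increasing
unions of finite dimensional subspaces, with $P_0=0$ and $Q_0=0$. For a
subspace $M$ of $L$ put $M_k=M\cap(P_k\otimes Q_k)$. Let
$E_r^{(n)}\subseteq E_r$ be the space of tuples with all $v_i$ vanishing
on $P_n$ and all $w_i$ vanishing on $Q_n$. A coset $\xi=y+E_r^{(n)}$ will
be called a cylinder of level $n$. There are countably many cylinders, and
$N(y)\cap L_k$ depends only on the cylinder of level $k$ containing $y$.
Put
$$d_k(M,\xi)=\min_{y\in\xi}\dim (N(y)\cap M_k),\qquad
d(M,\xi)=\sup_kd_k(M,\xi).$$
The sequence $d_k(M,\xi)$ is non-decreasing in $k$.

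\smallskip
\emph{Step 1. There are $r$ and $x\in E_r$ such that
$d(L,x+E_r^{(n)})<\infty$ for all $n$.}

Give $L^*=\varprojlim L_k^*$ the inverse limit of the discrete topologies.
It is completely metrizable. Suppose that $\xi$ is a cylinder for which
the closure of $\mu(\xi)$ contains an open set $u_0+L_j^\perp$. For
$k\geq j$ write $L_k=L_j\oplus L'$, and choose $u\in u_0+L_j^\perp$ with
$F_{L'}(u|_{L'})\neq 0$. There is $y\in\xi$ such that $\mu(y)$ agrees with
$u$ on $L_k$. By Lemma \ref{l.sard} we have $N(y)\cap L'=0$, so
$d_k(L,\xi)\leq\dim L_j$. Hence $d(L,\xi)<\infty$.

Consequently $\mu(\xi)$ is nowhere dense whenever $d(L,\xi)=\infty$. By
Baire's theorem, some $u\in L^*$ belongs to none of these sets. Any $x$
with $\mu(x)=u$ has the required property.

\smallskip
From now on we fix these $r$ and $x$, and we put $M=N(x)$.

\smallskip
\emph{Step 2. We have $d(M,\xi)<\infty$ for every cylinder
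$\xi\subseteq E_r$.}

Let $\xi=y+E_r^{(n)}$ and $d=d(L,x+E_r^{(n)})$. Given $k$, choose
$z\in E_r^{(n)}$ with $\dim(N(x+z)\cap L_k)\leq d$. Since
$N(x)\cap N(z)\subseteq N(x+z)$, we get $\dim(N(z)\cap M_k)\leq d$. Now
$N(z+ty)\cap M_k$ is the kernel of a linear map on $M_k$ whose matrix
depends polynomially on $t\in K$. So it has dimension at most $d$ for all
but finitely many $t$. Choose such a $t\neq 0$. Then
$N(z+ty)=N(y+t^{-1}z)$ and $y+t^{-1}z\in\xi$. Thus $d_k(M,\xi)\leq d$ for
all $k$.

\smallskip
Let $m(\xi)$ be an index from which on the sequence $d_k(M,\xi)$ is
constant.

\smallskip
\emph{Step 3. If $k\geq m\geq m(\xi)$, there is a cylinder
$\xi'\subseteq\xi$ of level at least $k$ such that
$N(y)\cap M_k\subseteq M_m$ for all $y\in\xi'$.}

Choose $y\in\xi$ with $\dim(N(y)\cap M_k)=d(M,\xi)$. The subspace
$N(y)\cap M_m$ has dimension at least $d_m(M,\xi)=d(M,\xi)$, so the two
subspaces are equal. Take for $\xi'$ a cylinder of sufficiently high level
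containing $y$.

\smallskip
\emph{Step 4.} We construct two decreasing sequences of cylinders,
alternately. Put $\xi_0=\xi_1=E_r$, $m_0=m(E_r)$ and $m_1=m_0+1$. Given
$\xi_j$ and $m_{j+1}>m_j\geq m(\xi_j)$, Step 3 provides a cylinder
$\xi_{j+2}\subseteq\xi_j$, of level at least $m_{j+1}$, such that
$$N(y)\cap M_{m_{j+1}}\subseteq M_{m_j}\qquad\mbox{for all }
y\in\xi_{j+2}.$$
Then choose $m_{j+2}>m_{j+1}$ with $m_{j+2}\geq m(\xi_{j+2})$. The
cylinders of even index have a common point $y'$, and those of odd index
have a common point $y''$. For every $j$, an element of
$M\cap N(y')\cap N(y'')$ which lies in $M_{m_{j+1}}$ lies in $M_{m_j}$.
Hence
$$N(x)\cap N(y')\cap N(y'')\subseteq P_{m_0}\otimes Q_{m_0}.$$
A separating tuple is obtained by putting together the entries of $x$,
$y'$, $y''$ and finitely many elements of $P^*$ whose restrictions span
$P_{m_0}^*$.
\end{proof}

\begin{theorem}\label{t.separate}
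Let $K$ be infinite and let $L\subseteq P\otimes Q$ have small dimension.
If every element of $L^*$ is of the form $\mu(x)$ for some $r$ and
$x\in E_r$, then some tuple separates $L$.
\end{theorem}
\begin{proof}
Let $(e_\alpha)_{\alpha<\kappa}$ be a basis of $L$, where $\kappa=\dim L$.
For a finite set $G$ of indices, let $L_G$ be the span of the $e_\alpha$
with $\alpha\in G$.

If $\kappa<|K|$, then Lemma \ref{l.avoid} gives $u\in L^*$ with
$F_{L_G}(u|_{L_G})\neq 0$ for every $G$. If $\mu(x)=u$, then
$N(x)\cap L_G=0$ for every $G$ by Lemma \ref{l.sard}, so $N(x)=0$.

If $K$ has characteristic zero and $\kappa\leq|K|$, we define
$u(e_\alpha)$ by transfinite recursion. For each finite set $G$ of indices
smaller than $\alpha$, Lemma \ref{l.relative}, applied to
$L_G\oplus Ke_\alpha$ and $u|_{L_G}$, excludes finitely many values. Fewer
than $|K|$ values are excluded in all, and we choose another one. Let
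$\mu(x)=u$. A non-zero element of $N(x)$ would lie in
$(L_G\oplus Ke_\alpha)\setminus L_G$ for some such $\alpha$ and $G$,
contrary to the choice of $u(e_\alpha)$.

In the remaining case $\kappa=|K|=\aleph_0$, and Proposition
\ref{p.countable} applies.
\end{proof}

\section{Cross-finite coalgebras}\label{s.cross}

In this section $K$ is any field, $C$ is a coalgebra and $A=C^*$. A
\emph{cross} is a subspace of $A$ of the form
$\sum_{i=1}^m a_iA+\sum_{j=1}^n Ab_j$. We call the $a_i$ its right
generators and the $b_j$ its left generators. Thus $C$ is cross-finite if
every open ideal of $A$ is a cross. This holds, in particular, if all open
left ideals or all open right ideals are finitely generated, which is the
$\Ff$-noetherian condition of \cite{R1,Cu}.

\begin{lemma}\label{l.closed}
Every cross is closed. More precisely,
$$\sum_i a_iA+\sum_j Ab_j=\{c\in C\mid c\lh a_i=0\mbox{ and }b_j\rh c=0
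\mbox{ for all }i,j\}^\perp.$$
\end{lemma}
\begin{proof}
The transpose of the map $C\rightarrow C^m\oplus C^n$,
$c\mapsto ((c\lh a_i)_i,(b_j\rh c)_j)$, sends $((g_i),(h_j))$ to
$\sum_i a_ig_i+\sum_j h_jb_j$. The image of the transpose of a linear map
is the annihilator of the kernel of that map.
\end{proof}

It follows that a subcoalgebra $C'$ of a cross-finite coalgebra is
cross-finite. Indeed, if $X\subseteq C'$ is the common kernel in $C$ of
the maps in the lemma, then it is also their common kernel in $C'$.

We say that a pair $(I,J)$ of ideals of $A$ is \emph{admissible} if there
is a cofinite cross with right generators in $I$ and left generators in
$J$. This property persists when $I$ and $J$ are enlarged.

\begin{proposition}\label{p.simple}
The following assertions are equivalent.\\
(i) $C$ is cross-finite.\\
(ii) The pair $(S^\perp,T^\perp)$ is admissible for any simple
subcoalgebras $S,T$.\\
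(iii) Every pair of open ideals is admissible.\\
If they hold, then the product of any two open ideals is open. Hence a
cross-finite coalgebra is coreflexive if and only if its coradical is
coreflexive.
\end{proposition}
\begin{proof}
We first show that if $(I_1,J)$ and $(I_2,J)$ are admissible, then so is
$(I_1I_2,J)$. For $k=1,2$ let $R_k\subseteq I_k$ be a finitely generated
right ideal and $U_k\subseteq J$ a finitely generated left ideal, with
$R_k+U_k$ cofinite. Write $R_1=\sum_ia_iA$ and $A=R_2+U_2+V$, with $V$
finite dimensional. Then
$$R_1\subseteq \sum_ia_iR_2+U_2+\sum_ia_iV.$$
So $\sum_ia_iR_2+(U_1+U_2)$ is cofinite, and $\sum_ia_iR_2$ is a finitely
generated right ideal contained in $I_1I_2$. By symmetry, admissibility is
also preserved by products in the second argument.

$(i)\Rightarrow(ii)$ The open ideal $S^\perp\cap T^\perp$ is a cross, and
it contains its generators.

$(ii)\Rightarrow(iii)$ Let $I\neq A$ be an open ideal. A composition
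series of $A/I$ shows that $I$ contains a finite product of maximal ideals
containing $I$, and these are of the form $S^\perp$. Now use the first
paragraph. Pairs in which one ideal is $A$ are trivially admissible.

$(iii)\Rightarrow(i)$ An open ideal $I$ contains a cofinite cross. Adding
finitely many elements of $I$ to its right generators, we obtain all of
$I$.

Finally, if these conditions hold and $I,J$ are open ideals, then
$(IJ,IJ)$ is admissible by the first paragraph. Thus $IJ$ contains a
cofinite cross, which is open by Lemma \ref{l.closed}. The last assertion
follows from (F2).
\end{proof}

The advantage of a cross over an arbitrary sum of products is that it
survives tensoring. The next result extends Radford's theorem on strongly
coreflexive factors.

\begin{proposition}\label{p.tensor}
If $C$ is cross-finite and $C_0$ is coreflexive, then $C\otimes D$ is
coreflexive for every coreflexive coalgebra $D$.
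\end{proposition}
\begin{proof}
By Proposition \ref{p.simple}, $C$ is coreflexive. Let $H$ be a cofinite
ideal of $(C\otimes D)^*$. Its inverse images under the algebra maps
$a\mapsto a\otimes\varepsilon$ and $b\mapsto\varepsilon\otimes b$ are
cofinite ideals of $C^*$ and $D^*$. They are therefore $X^\perp$ and
$Y^\perp$, for finite dimensional subcoalgebras $X\subseteq C$ and
$Y\subseteq D$. Write $X^\perp=\sum_ia_iA+\sum_jAb_j$. By Lemma
\ref{l.closed}, $X$ is the common kernel of the maps $c\mapsto c\lh a_i$
and $c\mapsto b_j\rh c$. Hence $X\otimes D$ is the common kernel of the
corresponding maps on $C\otimes D$, given by the elements
$a_i\otimes\varepsilon$ and $b_j\otimes\varepsilon$. These elements belong
to $H$, so Lemma \ref{l.closed} for $C\otimes D$ gives
$(X\otimes D)^\perp\subseteq H$.

Since $X$ is finite dimensional, the quotient of $(C\otimes D)^*$ by
$(X\otimes D)^\perp$ is $X^*\otimes D^*$. The image of $H$ in it is an
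ideal containing $\varepsilon\otimes Y^\perp$, so it contains
$X^*\otimes Y^\perp$. We conclude that $(X\otimes Y)^\perp\subseteq H$,
and so $H$ is open.
\end{proof}

The condition on the coradical is often automatic. The following is known
(compare \cite{R1} and \cite[Section 3.7]{HR}), and we include the short
proof.

\begin{lemma}\label{l.coradical}
If $K$ is infinite and $\dim C\leq|K|$, then $C_0$ is coreflexive.
\end{lemma}
\begin{proof}
Write $C_0^*=\prod_iS_i^*$, where the $S_i$ are the simple subcoalgebras.
Choose distinct scalars $t_i$, and let $t=(t_i1)_i\in C_0^*$. A cofinite
ideal contains $F(t)$ for some non-zero polynomial $F$. It then contains
the product of the $S_i^*$ with $F(t_i)\neq 0$, which is open.
\end{proof}

\section{Coreflexivity and finite generation}\label{s.main}

In this section $K$ is infinite. The hypothesis on the dimension is needed
only for the part of the coalgebra lying between two simple subcoalgebras.
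We say that $C$ is \emph{locally small} if for any simple subcoalgebras
$S,T$ there are $e,f\in C^*$, agreeing with $\varepsilon$ on $S$ and on
$T$ respectively, such that
$$C_{e,f}=\{c\in C\mid c\lh e=c=f\rh c\}$$
has small dimension. Taking $e=f=\varepsilon$, we see that every coalgebra
of small dimension is locally small. So is every subcoalgebra of a path
coalgebra in which the number of paths between any two vertices is small:
take for $e$ and $f$ the characteristic functions of two vertices.

\begin{theorem}\label{t.main}
Let $C$ be a locally small coalgebra over an infinite field. The following
assertions are equivalent.\\
(i) $C$ is coreflexive.\\
(ii) $C$ is cross-finite and $C_0$ is coreflexive.\\
(iii) $C\otimes D$ is coreflexive for every coreflexive coalgebra $D$.
\end{theorem}
\begin{proof}
$(ii)\Rightarrow(iii)$ is Proposition \ref{p.tensor}, and
$(iii)\Rightarrow(i)$ follows by taking $D=K$.

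$(i)\Rightarrow(ii)$ The coradical is coreflexive by (F1). Let $S,T$ be
simple subcoalgebras. By Proposition \ref{p.simple} it is enough to show
that $(S^\perp,T^\perp)$ is admissible. Put $P=C/S$ and $Q=C/T$, so that
$P^*=S^\perp$ and $Q^*=T^\perp$. Let $\delta:C\rightarrow P\otimes Q$ be
the map induced by $\Delta$. Its kernel is $Y=S\wedge T$. By (F2), $Y$ is
finite dimensional and $Y^\perp=S^\perp T^\perp$. Choose $e,f$ as in the
definition above, and put $L=\delta(C_{e,f})$. This is a subspace of
$P\otimes Q$ of small dimension.

Let $u\in L^*$, and extend it to a linear function $\tilde u$ on
$P\otimes Q$. Then $\tilde u\delta\in Y^\perp=S^\perp T^\perp$, so
$\tilde u\delta=\sum_{i=1}^rv_iw_i$ with $v_i\in S^\perp$ and
$w_i\in T^\perp$. Since $v_iw_i=(v_i\otimes w_i)\delta$, this says that
$u=\mu(v_1,\dots,v_r;w_1,\dots,w_r)$. By Theorem \ref{t.separate}, there
is a tuple $(a_1,\dots,a_n;b_1,\dots,b_n)$ separating $L$, with
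$a_i\in S^\perp$ and $b_i\in T^\perp$. Consider the cross
$$W=(\varepsilon-e)A+\sum_ia_iA+A(\varepsilon-f)+\sum_iAb_i.$$
Its right generators lie in $S^\perp$ and its left generators lie in
$T^\perp$. If $c\in W^\perp$, then $c\in C_{e,f}$, and
$c\lh a_i=0=b_i\rh c$ for all $i$. Thus $\delta(c)$ is an element of $L$
killed by all $a_i\otimes\id$ and all $\id\otimes b_i$, and so
$\delta(c)=0$. This shows that $W^\perp\subseteq Y$. Since $W$ is closed
by Lemma \ref{l.closed}, it contains $Y^\perp$, and it is cofinite.
\end{proof}

Together with Lemma \ref{l.coradical}, this gives the result announced in
the introduction.

\begin{corollary}\label{c.main}
Let $C$ be a coalgebra of small dimension, for example of countable
dimension, over an infinite field. Then $C$ is coreflexive if and only if
every closed cofinite ideal of $C^*$ is the sum of a finitely generated
left ideal and a finitely generated right ideal. In this case $C\otimes D$
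is coreflexive for every coreflexive coalgebra $D$, of any dimension.
\end{corollary}

Both kinds of generators are needed, as Example \ref{e.lines} will show.

\subsection*{An application}

We now draw consequences for coalgebras of arbitrary dimension. For a
field extension $K\subseteq K'$ let $C_{K'}=C\otimes K'$, regarded as a
coalgebra over $K'$. We say that $C$ has \emph{bounded crosses} if for
every finite dimensional subcoalgebra $X$ there is an $n$ with the
following property: for every finite dimensional subcoalgebra
$Y\supseteq X$, the ideal $X^\perp$ of $Y^*$ is a cross with $n$ right
generators and $n$ left generators. This condition involves only finite
dimensional algebras.

\begin{theorem}\label{t.fields}
Let $C$ be any coalgebra over an infinite field $K$. The following
assertions are equivalent.\\
(i) $C$ has bounded crosses.\\
(ii) $C_{K'}$ is coreflexive for every extension $K'$ with
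$|K'|>\dim C$.\\
(iii) $C_{K'}$ is coreflexive for some extension $K'$.
\end{theorem}
\begin{proof}
By Lemma \ref{l.closed}, the condition on $X$, $Y$ and $n$ in the
definition says that the map
$$Y/X\rightarrow Y^n\oplus Y^n,\qquad
c+X\mapsto((c\lh a_i)_i,(b_i\rh c)_i)$$
is injective for some $a_1,\dots,a_n,b_1,\dots,b_n\in X^\perp$. Since $K$
is infinite, this means that some minor of size $\dim(Y/X)$ of its matrix
is a non-zero polynomial in the coordinates of the $a_i$ and $b_i$. In
particular, the condition holds over $K$ if and only if it holds over an
extension of $K$.

$(i)\Rightarrow(ii)$ Fix $X$ and the corresponding $n$. As coordinates on
$X^\perp\subseteq C^*$ we take the values on a basis of $C/X$. Choose a
family of fewer than $|K'|$ finite dimensional subcoalgebras
$Y\supseteq X$ such that every finite subset of $C$ is contained in one of
them. Choose a non-zero minor for each $Y$, and apply Lemma \ref{l.avoid}
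over $K'$. We obtain elements $a_i,b_i$ in the dual of $C_{K'}$ such that
$X_{K'}$ is the common kernel of the maps $c\mapsto c\lh a_i$ and
$c\mapsto b_i\rh c$. So $(X_{K'})^\perp$ is a cross. Every finite
dimensional subcoalgebra of $C_{K'}$ lies in some $X_{K'}$, so every pair
of open ideals is admissible. Now $C_{K'}$ is coreflexive by Proposition
\ref{p.simple} and Lemma \ref{l.coradical}.

$(ii)\Rightarrow(iii)$ is clear.

$(iii)\Rightarrow(i)$ Suppose that for some $X$ and every $n$ there is a
finite dimensional subcoalgebra $Y_n\supseteq X$ for which the condition
fails with $n$ generators on each side. The subcoalgebra $B=\sum_nY_n$ has
countable dimension, and $B_{K'}$ is coreflexive by (F1). By Corollary
\ref{c.main}, the annihilator of $X_{K'}$ in the dual of $B_{K'}$ is a
cross, say with $n$ generators on each side. Restricting them to
$(Y_n)_{K'}$, we see that the condition on $X$, $Y_n$ and $n$ holds over
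$K'$. It then holds over $K$, a contradiction.
\end{proof}

\begin{corollary}\label{c.fields}
Let $C$ and $D$ be coalgebras over an infinite field $K$.\\
(i) If $\dim C<|K|$, then $C$ is coreflexive if and only if it has bounded
crosses. Moreover, for any extension $K'$, $C$ is coreflexive if and only
if $C_{K'}$ is.\\
(ii) If $C$ and $D$ are coreflexive, then $(C\otimes D)_{K'}$ is
coreflexive for every extension $K'$ with $|K'|>\max(\dim C,\dim D)$.\\
(iii) If $C$ and $D$ are coreflexive, then every subcoalgebra of
$C\otimes D$ of small dimension is coreflexive.
\end{corollary}
\begin{proof}
Assertion (i) is contained in Theorem \ref{t.fields}. In (ii), that
theorem shows that $C_{K'}$ and $D_{K'}$ are coreflexive, and Corollary
\ref{c.main} applies over $K'$. For (iii), a subcoalgebra of small
dimension is contained in $B\otimes D$ for some subcoalgebra $B$ of $C$ of
small dimension. Now use (F1) and Corollary \ref{c.main}.
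\end{proof}

\section{Coreflexivity for path coalgebras}\label{s.paths}

In this section $K$ is again an arbitrary field, and $\Gamma$ is a quiver
with set of vertices $\Gamma_0$. Paths are composed from left to right,
and vertices are paths of length zero. The path coalgebra $K\Gamma$ has
the paths as a basis, with $\Delta(p)=\sum_{p=qs}q\otimes s$. Its
coradical is the grouplike coalgebra $K^{(\Gamma_0)}$. In a factorization
$p=qs$ we call $q$ an initial segment and $s$ a final segment of $p$. A
segment is proper if it is different from $p$. The inner vertices of a
path $x_1\cdots x_n$ are the end points of the arrows
$x_1,\dots,x_{n-1}$.

Fix two vertices $a$ and $c$, possibly equal. A \emph{head} is a path of
positive length starting at $a$, a \emph{tail} is a path of positive
length ending at $c$, and a \emph{route} is a path of length at least two
from $a$ to $c$. If a route $p$ factors as $qs$ with both factors of
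positive length, we say that $q$ is a head of $p$ and $s$ is a tail of
$p$. For a set $\Rr$ of routes, $H(\Rr)$ and $T(\Rr)$ denote the sets of
all heads and of all tails of its members. We call $\Gamma$ \emph{thin} if
there are finitely many arrows between any two vertices, and for any $a,c$
there is a constant $\rho\geq 0$ such that
\begin{equation}\label{e.thin}
|\Rr|\leq\rho\,(|H(\Rr)|+|T(\Rr)|)\qquad\mbox{for every finite set }\Rr
\mbox{ of routes}.
\end{equation}

The main work is to deduce from this inequality that all routes can be
intercepted by using a bounded number of heads and tails at each vertex.
Until the end of the proof of Proposition \ref{p.cut} we assume that
$\Gamma$ is thin, we fix $a$, $c$ and $\rho$, and we fix an integer
$r>2\rho$.

Let $\Sigma$ be a finite set of vertices. A route lies in $\Sigma$ if its
inner vertices belong to $\Sigma$. A head lies in $\Sigma$ if its inner
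vertices and its end point belong to $\Sigma$. A \emph{left system} in
$\Sigma$ consists of a sequence $b_1,\dots,b_k$ of distinct vertices of
$\Sigma$, possibly empty, and for each $i$ a set $\Aa_{b_i}$ of exactly
$r$ heads ending at $b_i$, such that:
\begin{enumerate}
\item[(a)] the inner vertices of the members of $\Aa_{b_i}$ belong to
$\{b_1,\dots,b_{i-1}\}$;
\item[(b)] no member of $\Aa=\bigcup_i\Aa_{b_i}$ is a proper initial
segment of another.
\end{enumerate}
We denote the system by $\Aa$, and we call $\{b_1,\dots,b_k\}$ its
support. The system is maximal if it cannot be prolonged by a further
vertex $b_{k+1}\in\Sigma$. Every left system can be prolonged to a maximal
one. By (b),
\begin{equation}\label{e.unique}
qs=q's'\mbox{ with }q,q'\in\Aa\quad\Longrightarrow\quad q=q'\mbox{ and }
s=s'.
\end{equation}
\emph{Right systems}, which consist of tails, are defined by reversing all
arrows. Each statement about left systems has a mirror image for right
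systems.

\begin{lemma}\label{l.closure}
Let $\Aa$ be a left system with support $\Theta$, and let $z$ be a path
ending at $b$, possibly of length zero, all of whose vertices are in
$\Theta$. There is a finite set $\Ss$ of paths ending at $b$, with all
vertices in $\Theta$, such that $\Ss$ contains all final segments of $z$
and all proper final segments of the members of
$$\Xx=\{qs\mid q\in\Aa,\ s\in\Ss,\ q\mbox{ ends where }s
\mbox{ starts}\}.$$
Moreover, $|\Xx|=r|\Ss|$.
\end{lemma}
\begin{proof}
Start with the set of final segments of $z$. For $i=k,k-1,\dots,1$ in
turn, and for every $s$ in the current set which starts at $b_i$, add all
proper final segments of the paths $qs$ with $q\in\Aa_{b_i}$. The set
remains finite and closed under final segments. By (a), the paths which
are new at step $i$ start in $\{b_1,\dots,b_{i-1}\}$, so they are treated
at later steps. The resulting set $\Ss$ has the required properties, and
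$|\Xx|=r|\Ss|$ by \eqref{e.unique}.
\end{proof}

The next lemma shows that the support of a maximal system does not depend
on the choices made. It is analogous to the independence of the order of
moves in chip-firing games \cite{BL}.

\begin{lemma}\label{l.support}
All maximal left systems in $\Sigma$ have the same support $\Sigma^+$. For
each of them, $\Aa$ say, there is a set $\Ee$ of heads ending in
$\Sigma\setminus\Sigma^+$, fewer than $r$ at each vertex, such that every
head lying in $\Sigma$ and ending outside $\Sigma^+$ has an initial
segment in $\Aa\cup\Ee$.
\end{lemma}
\begin{proof}
Let $\Aa$ be maximal, with support $\Theta$. For
$b\in\Sigma\setminus\Theta$, let $\Ee_b$ be the set of heads ending at $b$
which have their inner vertices in $\Theta$ and have no initial segment in
$\Aa$. Since $b$ is not an inner vertex of any member of $\Aa\cup\Ee_b$,
any $r$ members of $\Ee_b$ could be used to prolong the system. Therefore
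$|\Ee_b|<r$. Put $\Ee=\bigcup_b\Ee_b$. Given a head lying in $\Sigma$ and
ending outside $\Theta$, consider its shortest initial segment of positive
length which ends outside $\Theta$. This segment either belongs to $\Ee$
or has an initial segment in $\Aa$.

It remains to show that the support of any other left system $\Aa'$ in
$\Sigma$ is contained in $\Theta$. Suppose that it contains a vertex
$b\notin\Theta$. Apply Lemma \ref{l.closure} to $\Aa'$ and to the path
$z=b$ of length zero, obtaining $\Ss$ and $\Xx$. The members of $\Xx$ are
heads lying in $\Sigma$ and ending at $b$. So each of them is of the form
$qs$ with $q\in\Aa\cup\Ee$. Here $s$ is a proper final segment, so
$s\in\Ss$. For each $s\in\Ss$ there are at most $r$ possibilities for $q$,
and for $s=b$ there are fewer than $r$. Thus $|\Xx|<r|\Ss|$, a
contradiction.
\end{proof}

We write $\Sigma^-$ for the common support of the maximal right systems in
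$\Sigma$.

\begin{lemma}\label{l.shrink}
If $\Sigma$ is finite and non-empty, then $\Sigma^+\neq\Sigma$ or
$\Sigma^-\neq\Sigma$.
\end{lemma}
\begin{proof}
Suppose that there are a left system $\Aa$ and a right system $\Bb$, both
with support $\Sigma$.

Assume first that no oriented cycle has all its vertices in $\Sigma$. Then
the set $\Rr$ of all routes lying in $\Sigma$ is finite. It is non-empty,
since we can compose members of $\Aa$ and $\Bb$ at any vertex of $\Sigma$.
If $s\in T(\Rr)$ starts at $b$, then $qs\in\Rr$ for all $q\in\Aa_b$. By
\eqref{e.unique} we get $|\Rr|\geq r|T(\Rr)|$, and symmetrically
$|\Rr|\geq r|H(\Rr)|$. Now \eqref{e.thin} gives
$|\Rr|\leq(2\rho/r)|\Rr|$, which is impossible.

Assume next that $z$ is a path of positive length from $b$ to $b$, with
all vertices in $\Sigma$. Let $\Ss$ and $\Xx$ be given by Lemma
\ref{l.closure} for $\Aa$ and $z$. Let $\Yy$ be the finite set of tails
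starting at $b$ which corresponds to $\Xx$ in the mirror image of that
lemma, for $\Bb$ and $z$. Put
$$\Rr_n=\{xz^iy\mid x\in\Xx,\ y\in\Yy,\ 0\leq i\leq n\}.$$
This is a finite set of routes with $|\Rr_n|>n$. A tail of $xz^iy$ is
either a proper final segment of $y$, or has the form $sz^jy$ with
$s\in\Ss$ and $0\leq j\leq i$. The number of tails of the first kind is
bounded independently of $n$. If a tail $sz^jy$ of the second kind starts
at $b'$, then $(qs)z^jy\in\Rr_n$ for all $q\in\Aa_{b'}$, because
$qs\in\Xx$. Using \eqref{e.unique}, and the mirror argument for heads, we
find a constant $m$ such that
$$|T(\Rr_n)|\leq\frac{|\Rr_n|}{r}+m\qquad\mbox{and}\qquad
|H(\Rr_n)|\leq\frac{|\Rr_n|}{r}+m$$
for all $n$. By \eqref{e.thin} we get $(1-2\rho/r)|\Rr_n|\leq 2\rho m$,
which fails for large $n$.
\end{proof}

\begin{proposition}\label{p.cut}
There are a set $\mathcal{H}$ of heads, at most $2r$ of which end at any
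given vertex, and a set $\mathcal{T}$ of tails, at most $2r$ of which
start at any given vertex, such that every route has a head in
$\mathcal{H}$ or a tail in $\mathcal{T}$.
\end{proposition}
\begin{proof}
We first prove the following by induction on $|\Sigma|$. For each finite
$\Sigma$ there are a left system $\Aa$ and a right system $\Bb$ in
$\Sigma$, a set $\Ee$ of heads ending in $\Sigma$, and a set $\Ff$ of
tails starting in $\Sigma$, such that $\Ee$ and $\Ff$ have fewer than $r$
members at each vertex, and every route lying in $\Sigma$ has a head in
$\Aa\cup\Ee$ or a tail in $\Bb\cup\Ff$.

No route lies in the empty set. If $\Sigma\neq\emptyset$, then by Lemma
\ref{l.shrink} and symmetry we may assume that $\Sigma^+\neq\Sigma$. Take
the data $\Aa,\Bb,\Ee,\Ff$ given by induction for $\Sigma^+$. Prolong
$\Aa$ to a maximal left system in $\Sigma$, and add to $\Ee$ the heads
provided by Lemma \ref{l.support} for this system. These heads end in
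$\Sigma\setminus\Sigma^+$, so the bound on $\Ee$ is preserved. Routes
lying in $\Sigma^+$ are still intercepted. Any other route lying in
$\Sigma$ has a head which lies in $\Sigma$ and ends outside $\Sigma^+$, so
it has a head in the enlarged set $\Aa\cup\Ee$. This completes the
induction.

Now regard pairs $(\mathcal{H},\mathcal{T})$, consisting of a set of heads
and a set of tails, as points of a product of two-element discrete spaces.
The pairs satisfying the bound $2r$ at every vertex form a closed, hence
compact, subset. Intercepting a given route is a closed condition, since a
route has finitely many heads and tails. Any finitely many routes lie in
some finite $\Sigma$, so finitely many of these conditions can be
satisfied at once. By compactness they can all be satisfied at once.
\end{proof}

We can now prove the classification. The necessity of the inequality comes
from a count of parameters, which extends the obstruction found by Radford
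in \cite[Example 3.4]{R2}.

\begin{theorem}\label{t.paths}
Let $\Gamma$ be any quiver and $K$ any field. The following assertions are
equivalent.\\
(i) $\Gamma$ is thin.\\
(ii) $K\Gamma$ is cross-finite.\\
(iii) The product of any two open ideals of $(K\Gamma)^*$ is open.\\
Consequently, $K\Gamma$ is coreflexive if and only if $\Gamma$ is thin and
$K^{(\Gamma_0)}$ is coreflexive.
\end{theorem}
\begin{proof}
We identify $A=(K\Gamma)^*$ with the space of functions on the set of
paths. The simple subcoalgebras are the $Ka$, for $a\in\Gamma_0$. We write
$a^*$ for the characteristic function of the vertex $a$.

$(i)\Rightarrow(ii)$ Fix vertices $a,c$, and take $\mathcal{H}$ and
$\mathcal{T}$ from Proposition \ref{p.cut}. Partition $\mathcal{H}$ into
$2r$ possibly empty subsets, in each of which the heads have distinct end
points. Let $f_1,\dots,f_{2r}\in(Ka)^\perp$ be their characteristic
functions. Define $g_1,\dots,g_{2r}\in(Kc)^\perp$ in the mirror way from
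$\mathcal{T}$, and put
$$W=(\varepsilon-a^*)A+\sum_if_iA+A(\varepsilon-c^*)+\sum_iAg_i.$$
Let $h\in W^\perp$. Since $h\lh a^*=h=c^*\rh h$, the element $h$ is a
linear combination of paths from $a$ to $c$. Suppose that a route is $qs$,
with $q$ in the $i$-th subset of $\mathcal{H}$. Then $q$ is the only
member of this subset ending at the starting point of $s$. Hence the
coefficient of $qs$ in $h$ equals the coefficient of $s$ in $h\lh f_i$,
which is zero. Similarly, a route with a tail in $\mathcal{T}$ does not
occur in $h$. Thus $W^\perp$ is contained in the span of the paths of
length at most one from $a$ to $c$, which is finite dimensional. So $W$ is
cofinite by Lemma \ref{l.closed}, and Proposition \ref{p.simple} applies.

$(ii)\Rightarrow(iii)$ is part of Proposition \ref{p.simple}.

$(iii)\Rightarrow(i)$ Fix $a,c$. The wedge $Y=Ka\wedge Kc$ is spanned by
$a$, $c$ and the arrows from $a$ to $c$. By (iii) it is finite
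dimensional, so there are finitely many such arrows. Moreover
$Y^\perp=(Ka)^\perp(Kc)^\perp$.

Suppose that no $\rho$ satisfies \eqref{e.thin}. Then there are pairwise
disjoint finite sets of routes $\Rr_1,\Rr_2,\dots$ with
$$|\Rr_n|>n\,(|H(\Rr_n)|+|T(\Rr_n)|).$$
Indeed, if the union of $\Rr_1,\dots,\Rr_{n-1}$ has $m$ elements, choose a
set violating \eqref{e.thin} for $\rho=n+m$ and remove from it the members
of this union.

Let $v_1,\dots,v_n\in(Ka)^\perp$ and $w_1,\dots,w_n\in(Kc)^\perp$. For a
route $p$ we have
$$\Big(\sum_iv_iw_i\Big)(p)=\sum_i\sum_{p=qs}v_i(q)w_i(s),$$
and only the factorizations into a head and a tail contribute. So the
restriction of $\sum_iv_iw_i$ to $\Rr_n$ lies in the image of a fixed
polynomial map
$$K^{n(|H(\Rr_n)|+|T(\Rr_n)|)}\longrightarrow K^{\Rr_n}.$$
This map is not surjective. For finite $K$ this follows by counting, and
for infinite $K$ it follows because its components are algebraically
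dependent. Choose $u\in A$, supported on $\bigcup_n\Rr_n$, whose
restriction to $\Rr_n$ lies outside the image for every $n$. Then
$u\in Y^\perp$, but $u$ is not a sum of $n$ products $v_iw_i$ for any $n$.
This contradicts $Y^\perp=(Ka)^\perp(Kc)^\perp$.

The last assertion follows from (F2).
\end{proof}

If $K$ is infinite, then $K^{(\Gamma_0)}$ is coreflexive whenever
$\Gamma_0$ has non-measurable cardinality \cite[Theorem 3.7.3]{HR}. For
such quivers the coreflexivity of $K\Gamma$ is therefore purely
combinatorial, and it is the same over all infinite fields. If $K$ is
finite, then $K^{(\Gamma_0)}$ is coreflexive only for finite $\Gamma_0$,
since the limit along a non-principal ultrafilter is an algebra map
$K^{\Gamma_0}\rightarrow K$ whose kernel is not closed.

\begin{corollary}\label{c.paths}
Let $C$ be a subcoalgebra of the path coalgebra of a thin quiver, over any
field. If $C_0$ is coreflexive, then $C\otimes D$ is coreflexive for every
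coreflexive coalgebra $D$. In particular, this holds for every
subcoalgebra of a coreflexive path coalgebra.
\end{corollary}
\begin{proof}
The coalgebra $C$ is cross-finite by Theorem \ref{t.paths} and the remark
following Lemma \ref{l.closed}. Apply Proposition \ref{p.tensor}.
\end{proof}

A quiver with finitely many paths between any two vertices is obviously
thin. So Corollary \ref{c.paths} contains \cite[Propositions 5.4 and
5.11]{DIN}, and it removes the hypothesis on the second factor. We end
with a family of quivers for which coreflexivity is decided by a
competition between multiplicities and lengths.

\begin{example}\label{e.lines}
Let $K$ be infinite. Take two distinct vertices $a,c$ and, for every
$n\geq 1$, an oriented line with $\ell_n\geq 1$ new vertices. Add
$m_n\geq 1$ arrows from $a$ to the first vertex of this line, and
$m_n'\geq 1$ arrows from its last vertex to $c$. Only the pair $(a,c)$ is
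joined by infinitely many paths. Routes through different lines have no
head or tail in common, so \eqref{e.thin} can be tested on each line
separately, with a common constant. A set $\Rr$ of routes through the
$n$-th line which uses $h$ first arrows and $t$ last arrows satisfies
$$|H(\Rr)|=\ell_nh,\qquad |T(\Rr)|=\ell_nt,\qquad
|\Rr|\leq ht\leq\min(m_n,m_n')(h+t).$$
Also, $|\Rr|=ht$ can be attained with $h=t=\min(m_n,m_n')$. Hence
$K\Gamma$ is coreflexive if and only if
$$\sup_n\frac{\min(m_n,m_n')}{\ell_n}<\infty.$$
The choice $\ell_n=1$, $m_n=m_n'=n$ is the non-coreflexive
\cite[Example 5.1]{DIN}, and $\ell_n=m_n=m_n'=1$ is the coreflexive
\cite[Example 5.6]{DIN}.

For $\ell_n=m_n=m_n'=n$ the coalgebra is coreflexive, but it is not
$\Ff$-noetherian on either side. Indeed, let
$a_1,\dots,a_k\in(Ka)^\perp$ and $n>k$. Some non-zero linear combination
$x$ of the arrows from $a$ to the $n$-th line is killed by all $a_i$, and
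then $x\lh a_i=0$ for all $i$. By Lemma \ref{l.closed}, the $a_i$ do not
generate $(Ka)^\perp$ as a right ideal. Symmetrically, $(Kc)^\perp$ is not
finitely generated as a left ideal.
\end{example}

\begin{thebibliography}{99}

\bibitem{Az} E.A. Azoff, On finite rank operators and preannihilators,
Mem. Amer. Math. Soc. 64 (1986), no. 357.

\bibitem{BL} A. Bj\"orner, L. Lov\'asz, Chip-firing games on directed
graphs, J. Algebraic Combin. 1 (1992), 305--328.

\bibitem{CM} A. Cohen, G. Moshkovitz, Structure vs. randomness for
bilinear maps, arXiv:2102.04657.

\bibitem{Cu} J. Cuadra, Extensions of rational modules, Int. J. Math.
Math. Sci. 2003, no. 69, 4363--4371.

\bibitem{DIN} S. D\u{a}sc\u{a}lescu, M.C. Iovanov, C. N\u{a}st\u{a}sescu,
Quiver algebras, path coalgebras and co-reflexivity, arXiv:1208.4410.

\bibitem{DNR} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu, \c{S}. Raianu,
Hopf algebras. An introduction, Marcel Dekker, New York, 2001.

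\bibitem{Ha} R. Hartshorne, Algebraic geometry, Graduate Texts in
Mathematics 52, Springer, New York, 1977.

\bibitem{HR} R.G. Heyneman, D.E. Radford, Reflexivity and coalgebras of
finite type, J. Algebra 28 (1974), 215--246.

\bibitem{I1} M.C. Iovanov, On extensions of rational modules,
arXiv:1110.2511.

\bibitem{I2} M.C. Iovanov, Complete path algebras and rational modules,
arXiv:1512.09341.

\bibitem{Kl} S.L. Kleiman, Tangency and duality, in: Proceedings of the
1984 Vancouver conference in algebraic geometry, CMS Conf. Proc. 6,
Amer. Math. Soc., 1986, 163--225.

\bibitem{R1} D.E. Radford, Coreflexive coalgebras, J. Algebra 26 (1973),
512--535.

\bibitem{R2} D.E. Radford, On the structure of ideals of the dual algebra
of a coalgebra, Trans. Amer. Math. Soc. 198 (1974), 123--137.

\bibitem{T1} E.J. Taft, Reflexivity of algebras and coalgebras, Amer. J.
Math. 94 (1972), 1111--1130.

\bibitem{T2} E.J. Taft, Reflexivity of algebras and coalgebras II, Comm.
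Algebra 5 (1977), 1549--1560.

\bibitem{Te} A. Terracini, Sulle $V_k$ per cui la variet\`a degli $S_h$
$(h+1)$-seganti ha dimensione minore dell'ordinario, Rend. Circ. Mat.
Palermo 31 (1911), 392--396.

\end{thebibliography}

\end{document}
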